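\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\besov}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\uad}{u^{\alpha,\delta}}
\newcommand{\At}{\widetilde A}

\title{Localization and Adaptive Convergence Rates for\\
Tikhonov Regularization in Besov Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
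We study Tikhonov regularization with a wavelet Besov penalty of
integrability $p<2$ for linear problems with an elliptic normal operator,
such as deconvolution and tomography. We prove that the method is local:
the error in each single wavelet coefficient is bounded by the errors which
wavelet shrinkage makes nearby. No source condition, sparsity or incoherence
is assumed. For $1\le p<2$ it follows that both methods have equivalent
errors, for every solution and across the Besov scale. In white noise, one
fixed $\ell^1$ penalty with $\alpha\asymp\delta$ is minimax up to
logarithms simultaneously over Besov classes and Besov losses, attains the
exact minimax rate in the supremum norm, and adapts to the smoothness at each
point. A counterexample shows that the equivalence does not follow from
mapping properties of the operator in Besov spaces.
\end{abstract}

\section{Introduction}

Tikhonov regularization with a weighted $\ell^p$ penalty on wavelet
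coefficients has been a standard method for ill-posed problems since
\cite{DDD}. It is modeled on wavelet shrinkage, which treats each coefficient
separately. The error of shrinkage can be read off in any Besov norm, and one
choice of thresholds is nearly minimax for all smoothness classes, in all
these norms and at each point \cite{DJKP}. The wavelet--vaguelette
decomposition \cite{Donoho} carries shrinkage over to inverse problems by
inverting the operator first. The variational methods in
\cite{Loubes,Pensky,AM} likewise build the inverse into the discrepancy term.
With the ordinary least squares discrepancy all coefficients are coupled, and
much less is known.

Lorenz and Trede \cite{LT} began to extend the theory of Hilbert scales
\cite{Natterer84} to this situation. They obtained the rate $\sqrt\delta$ in
a Sobolev norm and left rates in Besov norms open. By now there are optimal
rates for deterministic and white noise \cite{WSH,HM}, converse results
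\cite{MH21,Miller}, and results on oversmoothing penalties \cite{MH22}; see
also \cite{AW}. These results rest on estimates such as
$\norm{Fu}\asymp\norm{u}_{H^{-a}}$ and on interpolation. Accordingly, the
norm of the error is tied to the penalty, and in white noise the parameter
$\alpha$ depends on the smoothness of the unknown solution. The usual results
on single coefficients and on the support need incoherence conditions, see
e.g.\ \cite{Lounici}, which a general elliptic operator does not satisfy.
To our knowledge it has remained open whether the Tikhonov minimizer itself
shares the simultaneous and local optimality of shrinkage.

In this paper we show that it does. Let
\[
  Fu^\dagger=v,
\]
where $F$ maps $H^{-a}$, $a\ge0$, linearly and continuously into a real
Hilbert space. Given noisy data $v^\delta$, let $\uad$ minimize
\begin{equation}\label{tik}
  T_\alpha(u)=\norm{Fu-v^\delta}^2+\alpha\sum_\lambda\omega_\lambda|u_\lambda|^p,
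  \qquad 0<p<2 .
\end{equation}
Here $u_\lambda$ are the wavelet coefficients of $u$. On the torus our
weights $\omega_\lambda$ cover every penalty $\norm{u}_{\besov_R}^p$ with
$\besov_R=B^{s_R}_{p,p}\subset H^{-a}$, and $u^\dagger$ need not belong to
$\besov_R$. We assume that the normalized wavelet matrices of $F^*F$ and of
its inverse decay away from the diagonal. Their off-diagonal parts may be
arbitrarily large.

Decay of inverse matrices \cite{Jaffard} and of sensitivities in optimization
\cite{SAZ} is well studied. The rate obtained from coercivity alone
deteriorates with the condition number, and in general it cannot compensate
for the exponential growth of the dyadic tree. We use the nonlinearity of the
penalty to improve an arbitrarily slow decay to decay of any order. The tools
are borrowed from elliptic regularity theory, namely truncation in the manner
of De Giorgi, a Caccioppoli inequality \cite{Giaquinta} and Agmon's weighted
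energy identity \cite{Agmon}. We also use a one-sided variant of the maximal
sequences of Peetre and Frazier--Jawerth \cite{FJ}.

The paper is organized in the following way.
\begin{enumerate}[i)]
\item Section~\ref{sec:notation} fixes the setting.
\item Section~\ref{sec:local} contains the main result, a bound for each
  coefficient of the error (theorem~\ref{thm:local}).
\item In section~\ref{sec:equiv} we deduce the equivalence with shrinkage
  (theorem~\ref{thm:equiv}) and show that it can fail for operators which are
  isomorphisms on the whole Besov scale.
\item Section~\ref{sec:white} treats white noise. We obtain adaptive rates in
  Besov norms, in $L_\infty$ and at single points
  (theorems~\ref{thm:rates} and~\ref{thm:point}).
\item In section~\ref{sec:examples} we verify our assumption for elliptic
  operators and the Radon transform.
\end{enumerate}

\section{Notation and Basic Properties of Wavelet Sequences}
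\label{sec:notation}

We work on $\T^d$ or $\R^d$ with an orthonormal basis
$\{\psi_\lambda\}_{\lambda\in\Lambda}$ of compactly supported wavelets,
periodized in the first case. The level $|\lambda|$ runs through
$\mathbb N_0$ on $\T^d$, where the constant function has level $0$, and
through $\mathbb Z$ on $\R^d$. Each $\lambda$ belongs to a dyadic cube with
side length $h_\lambda=2^{-|\lambda|}$ and center $c_\lambda$, and each cube
carries at most $2^d$ indices. For $0<r,q\le\infty$ we put
\[
  \norm{u}_{B^\sigma_{r,q}}
  =\Big\|\Big(2^{j(\sigma+\frac d2-\frac dr)}
   \norm{(u_\lambda)_{|\lambda|=j}}_{\ell^r}\Big)_j\Big\|_{\ell^q},
  \qquad H^\sigma=B^\sigma_{2,2}.
\]
For wavelets of sufficiently high order these are the usual Besov spaces
\cite{Cohen}, in their homogeneous version on $\R^d$. We have
$B^0_{r,1}\subset L_r\subset B^0_{r,\infty}$ for $1\le r\le\infty$.
Products, quotients and inequalities of sequences are meant entrywise.

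The relative position of two indices is measured by
\[
  D(\lambda,\mu)=\frac{\max\{h_\lambda,h_\mu\}+|c_\lambda-c_\mu|}{h_\lambda},
  \qquad
  \rho(\lambda,\mu)=\max\{D(\lambda,\mu),D(\mu,\lambda)\},
\]
with the periodic distance on $\T^d$. Thus $D(\lambda,\mu)$ is roughly the
factor by which the cube of $\lambda$ must be dilated to cover that of $\mu$.
We have $D\ge1$, $D(\lambda,\lambda)=1$ and
$\rho(\lambda,\mu)=2^{(|\mu|-|\lambda|)_+}D(\lambda,\mu)$. The triangle
inequality gives
\begin{equation}\label{submult}
  D(\lambda,\nu)\le D(\lambda,\mu)D(\mu,\nu),
\end{equation}
and the same for $\rho$. For $k>d$, comparison with an integral gives
\begin{equation}\label{sums}
  \sum_{|\lambda|=j}D(\lambda,\mu)^{-k}\le C2^{-(k-d)(j-|\mu|)_+},
  \qquad\text{hence}\qquad
  \sum_\lambda\rho(\lambda,\mu)^{-k}\le C .
\end{equation}

\begin{assumption}\label{ass}
There are $c_0,C_0>0$ and $N>d$ such that the matrix
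$A_{\lambda\mu}=2^{a(|\lambda|+|\mu|)}\ip{F\psi_\lambda}{F\psi_\mu}$
satisfies
\[
  \ip{Ay}{y}\ge c_0\norm{y}_{\ell^2}^2\quad(y\in\ell^2),\qquad
  |A_{\lambda\mu}|+|(A^{-1})_{\lambda\mu}|\le C_0\,\rho(\lambda,\mu)^{-N}.
\]
\end{assumption}

We pass to the variables
\[
  x_\lambda=2^{-a|\lambda|}u_\lambda,\qquad
  z_\lambda=2^{-a|\lambda|}u^\dagger_\lambda,\qquad
  w_\lambda=2^{a|\lambda|}\ip{v^\delta-v}{F\psi_\lambda}.
\]
Throughout, $u^\dagger\in H^{-a}$, i.e.\ $z\in\ell^2$. Up to an additive
constant, $\frac12T_\alpha(u)$ equals
\begin{equation}\label{J}
  J(x)=\tfrac12\ip{A(x-z)}{x-z}
   +\sum_\lambda\Big(\tfrac1p\tau_\lambda^{2-p}|x_\lambda|^p-w_\lambda x_\lambda\Big),
  \qquad \tau_\lambda^{2-p}=\tfrac{p\alpha}{2}\,2^{ap|\lambda|}\omega_\lambda .
\end{equation}
For $w\in\ell^2$ this functional is coercive and weakly lower semicontinuous
on $\ell^2$. So a minimizer exists, and it is unique if $p\ge1$. We call the
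$\tau_\lambda$ \emph{thresholds} and assume that, for some $\gamma\ge0$,
\begin{equation}\label{thr}
  \inf_\lambda\tau_\lambda>0,\qquad
  \tau_\lambda\le C_\tau\big(1+(|\mu|-|\lambda|)_+\big)D(\lambda,\mu)^\gamma\,\tau_\mu
  \quad\text{for all }\lambda,\mu .
\end{equation}
This condition does not depend on $\alpha$. For the penalty
$\norm{u}_{\besov_R}^p$ on $\T^d$ we have
\[
  \tau_\lambda=(p\alpha/2)^{1/(2-p)}\,2^{\gamma|\lambda|},\qquad
  \gamma=\tfrac{p}{2-p}\big(s_R+a+\tfrac d2-\tfrac dp\big),
\]
and (\ref{thr}) holds with $C_\tau=1$ whenever $\besov_R\subset H^{-a}$.

Fix $m>0$. The \emph{envelope} of a sequence $g$ is
\[
  g^*_\lambda=\sup_\mu|g_\mu|\,D(\lambda,\mu)^{-m}.
\]
The map $g\mapsto g^*$ is monotone and sublinear, and it fixes positive
constants. By (\ref{submult}),
\begin{equation}\label{env}
  g^*_\mu\le D(\lambda,\mu)^m g^*_\lambda,\qquad |g|\le g^*=g^{**}.
\end{equation}

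Errors will be measured in $\besov=B^\sigma_{r,q}$. We call this space
\emph{admissible} if
\[
  \kappa:=\sigma+a+\tfrac d2-\tfrac dr>0\qquad\text{and}\qquad
  \kappa+\tfrac dr<m-\gamma .
\]
The first condition says that the differential dimension $\sigma-d/r$ exceeds
that of $H^{-a}$. The second holds for large $m$. In the new variables the
norm of $\besov$ reads
\[
  \tn{y}=\big\|\big(2^{j\kappa}\norm{(y_\lambda)_{|\lambda|=j}}_{\ell^r}\big)_j\big\|_{\ell^q}.
\]

\begin{proposition}\label{prop:env}
If $\besov$ is admissible, then $\tn{\tau g^*}\le C\tn{\tau g}$ for all
sequences $g$.
\end{proposition}

\begin{proof}
Let $y=\tau g$ and $r<\infty$. By (\ref{thr}),
\[
  \tau_\lambda g^*_\lambda\le C_\tau\sup_\mu\big(1+(|\mu|-|\lambda|)_+\big)
  D(\lambda,\mu)^{\gamma-m}|y_\mu| .
\]
We take the $r$-th power, replace the supremum by a sum and use (\ref{sums})
with $k=(m-\gamma)r$. By admissibility there is $\epsilon>0$ with
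\begin{align*}
  2^{j\kappa r}\sum_{|\lambda|=j}(\tau_\lambda g^*_\lambda)^r
  &\le C\sum_l\big(1+(l-j)_+\big)^r\,2^{-(k-d)(j-l)_+}\,2^{j\kappa r}
     \sum_{|\mu|=l}|y_\mu|^r\\
  &\le C\sum_l2^{-\epsilon|j-l|}\,2^{l\kappa r}\sum_{|\mu|=l}|y_\mu|^r .
\end{align*}
Convolution with $2^{-\epsilon|j|}$ is bounded on $\ell^{q/r}$. For
$r=\infty$ one keeps the suprema.
\end{proof}

\section{Localization}\label{sec:local}

From now on we suppose that (\ref{thr}) holds and that
assumption~\ref{ass} holds with
\begin{equation}\label{N}
  N\ge6(m+\gamma)+4d+16 .
\end{equation}
We measure all quantities in units of the thresholds:
\[
  X=x/\tau,\qquad Z=z/\tau,\qquad W=w/\tau,\qquad E=X-Z .
\]
The bias of shrinkage and the noise which it lets pass are described by
\[
  b(t)=\begin{cases}\min\{|t|,1\},&p\le1,\\ \min\{|t|,|t|^{p-1}\},&p>1,\end{cases}
  \qquad
  n(t)=\begin{cases}|t|\,\mathbf 1_{|t|>\vartheta},&p\le1,\\
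       \min\{|t|,|t|^{1/(p-1)}\},&p>1.\end{cases}
\]
Here $\vartheta=\frac12$ for $p=1$. For $p<1$ the constant
$\vartheta\in(0,\frac12]$ is given by (\ref{vartheta}) below.

\begin{theorem}\label{thm:local}
Let $0<p<2$, let $z\in\ell^2$ and let $W$ be bounded. Suppose that
$x\in\ell^2$ minimizes $J$, or merely that $J$ cannot be decreased by
changing a single entry of $x$. Then
\begin{equation}\label{main}
  |x_\lambda-z_\lambda|\le C\,\tau_\lambda f^*_\lambda\quad\text{for all }\lambda,
  \qquad\text{where }f=b(Z)+n(W).
\end{equation}
If $p\le1$, then moreover $x_\lambda=0$ whenever $f^*_\lambda\le\eta$. The
constants $C,\eta,\vartheta>0$ depend only on
$d,p,m,\gamma,C_\tau,c_0$ and $C_0$.
\end{theorem}

\begin{remark}
For $A=I$ and $p\ge1$, the estimate with $f$ in place of $f^*$ is the
elementary error bound for shrinkage. So the envelope accounts for all the
coupling. If $p\le1$ and $|W|\le\vartheta$, then $f\le1$. In this case
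$x_\lambda\ne0$ is possible only if $|z_\mu|>\eta\tau_\mu$ for some $\mu$ with
$D(\lambda,\mu)<\eta^{-1/m}$. Spurious coefficients are thus confined to a
fixed neighborhood of the tree spanned by the significant coefficients of
$u^\dagger$, however large these are.
\end{remark}

The proof uses a decay estimate for sequences with $y\cdot Ay\le0$ near a
given index. Its exponent $\beta$ may be very small.

\begin{proposition}\label{prop:decay}
Let $k=m+\gamma+1$. There are $\beta,C>0$, depending only on $d,k,c_0,C_0$,
with the following property. For $\lambda\in\Lambda$ and $K\ge2$ put
\[
  \Delta_\mu=\frac{D(\lambda,\mu)}{K},\qquad
  l_\mu=\frac{h_\mu}{Kh_\lambda},\qquad
  G_\mu=\frac{1+\Delta_\mu}{\min\{1,l_\mu\}} .
\]
If $y\in\ell^2$ satisfies $|y_\mu|\le MG_\mu^k$ for all $\mu$, and
$y_\mu(Ay)_\mu\le0$ whenever $\Delta_\mu\le1$, then
\[
  |y_\lambda|\le CMK^{-\beta}.
\]
\end{proposition}

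\begin{proof}
We abbreviate $\rho=\rho(\mu,\nu)$. The definitions and (\ref{submult}) give
\[
  l_\mu\le\Delta_\mu,\qquad \Delta_\mu\le\rho\Delta_\nu,\qquad
  |\Delta_\mu-\Delta_\nu|\le\rho\min\{l_\mu,l_\nu\},\qquad G_\mu\le\rho^2G_\nu .
\]
The sum of $G_\mu^{-d-1}$ over the level with $l_\mu=l$ is at most
$C\min\{l,l^{-d-1}\}$. Hence $\sum_\mu G_\mu^{-d-1}\le C$.

Let $L=k+(d+3)/2$ and $0<\beta\le1$. We use the bounded weight
\[
  \varphi_\mu=t_\mu^L\Delta_\mu^{-\beta},\qquad t_\mu=(1-\Delta_\mu)_+,
\]
and claim that, with $C_\beta$ depending only on $\beta$ and $L$,
\begin{equation}\label{weight}
  |\varphi_\mu-\varphi_\nu|\le\rho^{3L}\big(2\beta\varphi_\mu+C_\beta G_\mu^{1-L}\big)
  \quad\text{for all }\mu,\nu .
\end{equation}
First let $\Delta_\mu\le1$. The inequality $\rho^\beta-1\le\beta\rho$, the
mean value theorem and Young's inequality give
\begin{align*}
  |\varphi_\mu-\varphi_\nu|
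  &\le t_\mu^L|\Delta_\mu^{-\beta}-\Delta_\nu^{-\beta}|
      +\Delta_\nu^{-\beta}|t_\mu^L-t_\nu^L|\\
  &\le\beta\rho\varphi_\mu+\rho^{L+1}\Delta_\mu^{-\beta}L(t_\mu+l_\mu)^{L-1}l_\mu
  \le\beta\rho\varphi_\mu+\rho^{L+1}\Delta_\mu^{-\beta}\big(\beta t_\mu^L+C_\beta l_\mu^L\big).
\end{align*}
Since $\Delta_\mu^{-\beta}\le1/l_\mu$ and $l_\mu\le2/G_\mu$, this proves
(\ref{weight}). Next let $\Delta_\nu\le1<\Delta_\mu$. Then $\varphi_\mu=0$ and
$t_\nu\le\rho l_\nu$, so that
$\varphi_\nu\le\rho^Ll_\nu^{L-1}\le\rho^L(2\rho^2/G_\mu)^{L-1}$. In the
remaining case both weights vanish.

As $A$ is symmetric, we have the identity
\[
  \ip{A(\varphi y)}{\varphi y}=\sum_\mu\varphi_\mu^2y_\mu(Ay)_\mu
   -\frac12\sum_{\mu,\nu}A_{\mu\nu}(\varphi_\mu-\varphi_\nu)^2y_\mu y_\nu ,
\]
in which all sums converge absolutely. The first sum is not positive. In the
second we use $2|y_\mu y_\nu|\le y_\mu^2+y_\nu^2$, then (\ref{weight}), and
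then (\ref{sums}), which applies because $N\ge6L+d+1$ by (\ref{N}). We obtain
\[
  c_0\norm{\varphi y}_{\ell^2}^2
  \le\frac12\sum_\mu y_\mu^2\sum_\nu|A_{\mu\nu}|(\varphi_\mu-\varphi_\nu)^2
  \le C\beta^2\norm{\varphi y}_{\ell^2}^2+CC_\beta^2M^2\sum_\mu G_\mu^{-d-1},
\]
where $C$ does not depend on $\beta$. Fixing $\beta$ with $C\beta^2\le c_0/2$
gives $\norm{\varphi y}_{\ell^2}\le CM$. Finally, $\Delta_\lambda=1/K$ implies
$\varphi_\lambda\ge2^{-L}K^\beta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:local}]
Let $\At_{\lambda\mu}=A_{\lambda\mu}\tau_\mu/\tau_\lambda$ and define
$\At^{-1}$ in the same way from $A^{-1}$. By (\ref{thr}),
$\tau_\mu/\tau_\lambda\le C_\tau\rho(\lambda,\mu)^{\gamma+1}$. So
assumption~\ref{ass} and (\ref{sums}) provide $C_A\ge1$ with
\begin{equation}\label{CA}
  |\At g|+|\At^{-1}g|\le C_A\,g^*\qquad\text{for all bounded }g .
\end{equation}
The sequences $E$ and $\At E$ are bounded, because $x-z\in\ell^2$ and
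$\inf\tau>0$. In particular $E^*$ is finite. Put $S=W-\At E$. Differentiating
$J$ in one coordinate shows that
\begin{equation}\label{opt}
  S_\lambda=\sign(X_\lambda)|X_\lambda|^{p-1}\qquad\text{if $X_\lambda\ne0$ or $p>1$.}
\end{equation}
For $p\le1$, replacing $x_\lambda$ by $x_\lambda\pm\tau_\lambda$ increases $J$
by at most $\tau_\lambda^2(\mp S_\lambda+A_{\lambda\lambda}/2+1/p)$. Hence
$|S|\le C_0/2+1/p$ in this case.

\emph{Step 1: a rough bound.} For $1<p<2$ we have
\[
  |S|\le|Z|^{p-1}+|E|^{p-1}\le C+b(Z)+|E|/(2C_A).
\]
Moreover $|W|\le1+n(W)$ for every choice of $\vartheta\le\frac12$. Thus
$|W-S|\le C+f+|E|/(2C_A)$ for all $p$. From $E=\At^{-1}(W-S)$ and (\ref{CA})
we get $|E|\le C_A(C+f^*)+\frac12E^*$. Taking envelopes yields
\begin{equation}\label{rough}
  E^*\le C_1(1+f^*),
\end{equation}
with $C_1$ independent of $\vartheta$. For $p\le1$ we now set
\begin{equation}\label{vartheta}
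  \vartheta=\tfrac12(2C_1+1)^{p-1}.
\end{equation}

\emph{Step 2: the error is small where $f^*$ is small.} Fix
$\theta\in(0,\frac13]$ so small that
\begin{equation}\label{theta}
\begin{aligned}
  &2C_A\theta<\vartheta&&\text{if }p\le1,\\
  &(1+C_A)\theta\le(\theta/2)^{p-1}\quad\text{and}\quad
   (4C_A\theta)^{1/(p-1)}\le\theta&&\text{if }p>1 .
\end{aligned}
\end{equation}
This is possible since $p<2$. Choose $\eta_0\in(0,\theta/2]$ such that
$n(t)\le\eta_0$ implies $|t|\le\vartheta$ if $p\le1$, and $|t|\le\theta$ if
$p>1$. We claim that for a sufficiently large constant $K$,
\begin{equation}\label{small}
  f^*_\lambda\le\eta_0K^{-m}\quad\Longrightarrow\quad|E_\lambda|\le\theta .
\end{equation}
Let $\lambda$ satisfy the premise. We apply proposition~\ref{prop:decay} to
$y=\tau Y$, where
\[
  Y=E\,\mathbf 1_{|E|>\theta}.
\]
Clearly $y\in\ell^2$, and $|\At Y-\At E|\le C_A\theta$ by (\ref{CA}).

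Let $\Delta_\mu\le1$ and $Y_\mu\ne0$. By (\ref{env}) we have
$f^*_\mu\le\eta_0$. Hence $|Z_\mu|\le\theta/2$, and $|E_\mu|\le2C_1$ by
(\ref{rough}). So $X_\mu$ has the sign of $Y_\mu$, and
$\theta/2\le|X_\mu|\le2C_1+1$. Now (\ref{opt}) gives
\[
  \sign(Y_\mu)(\At Y)_\mu\le|W_\mu|-|X_\mu|^{p-1}+C_A\theta
  \le\begin{cases}\vartheta-2\vartheta+C_A\theta,&p\le1,\\
      \theta-(\theta/2)^{p-1}+C_A\theta,&p>1.\end{cases}
\]
By (\ref{theta}) this means $y_\mu(Ay)_\mu\le0$.

For arbitrary $\mu$, (\ref{rough}) and (\ref{env}) give
$|Y_\mu|\le C_1(1+\Delta_\mu^m)\le2C_1G_\mu^m$. Furthermore,
$D(\mu,\lambda)=\Delta_\mu/l_\mu\le G_\mu$ and
\[
  1+(|\lambda|-|\mu|)_+\le1+\log_2K+l_\mu\le(1+\log_2K)\,G_\mu .
\]
By (\ref{thr}), the growth condition of the proposition therefore holds with
$M=2C_1C_\tau(1+\log_2K)\tau_\lambda$. We conclude that
$|Y_\lambda|\le C(1+\log_2K)K^{-\beta}$. Fix $K$ so that this bound is at most
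$\theta$. Then $Y_\lambda=0$, which proves (\ref{small}).

\emph{Step 3: absorption.} By (\ref{small}) and (\ref{rough}) there is $C_2$
with $|E|\le\theta+C_2f^*$ at all indices. Hence $E^*\le\theta+C_2f^*$. Put
$\eta=\min\{\eta_0,\theta/C_2\}$ and let $f^*_\lambda\le\eta$. Then
$E^*_\lambda\le2\theta$, $|Z_\lambda|=b(Z_\lambda)$ and
$|X_\lambda|\le3\theta\le1$. If $X_\lambda\ne0$, then (\ref{opt}) and
(\ref{CA}) give
\[
  |X_\lambda|^{p-1}\le|W_\lambda|+C_AE^*_\lambda .
\]
For $p\le1$ the left side is at least $1$ and the right side is less than
$2\vartheta\le1$. So $X_\lambda=0$, which is the second assertion. For $p>1$
we obtain from (\ref{theta}) that
\[
  |X_\lambda|\le(2|W_\lambda|)^{1/(p-1)}+(2C_AE^*_\lambda)^{1/(p-1)}
  \le C\,n(W_\lambda)+\tfrac12E^*_\lambda .
\]
In both cases $|E_\lambda|\le Cf_\lambda+\frac12E^*_\lambda$. If instead
$f^*_\lambda>\eta$, then $|E_\lambda|\le C_1(1+1/\eta)f^*_\lambda$ by
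(\ref{rough}). Thus $|E|\le Cf^*+\frac12E^*$ at all indices. Taking envelopes
once more gives $E^*\le2Cf^*$.
\end{proof}

\section{Equivalence with Wavelet Shrinkage}\label{sec:equiv}

For deterministic noise the localization theorem has a converse. With
$u^\dagger$ and $\alpha$ fixed, put
\[
  \operatorname{err}(\delta)=\sup_{\norm{v^\delta-v}\le\delta}\norm{\uad-u^\dagger}_{\besov},
  \qquad
  \mathcal N(\delta)=\sup_{\norm{w}_{\ell^2}\le\delta}\tn{\tau\,n(w/\tau)} .
\]

\begin{theorem}\label{thm:equiv}
Let $1\le p<2$ and let $\besov$ be admissible. There are $c,C>0$ such that
for all $u^\dagger\in H^{-a}$, $\alpha>0$ and $\delta\ge0$,
\[
  c\big(\tn{\tau b(Z)}+\mathcal N(c\delta)\big)\le\operatorname{err}(\delta)
  \le C\big(\tn{\tau b(Z)}+\mathcal N(C\delta)\big).
\]
For $0<p<1$ the upper bound holds for every choice of minimizers.
\end{theorem}

\begin{proof}
As $v^\delta$ varies, $w$ runs through the image under $A^{1/2}$ of the
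$\delta$-ball of $\ell^2$. This set lies between the balls of radii
$\sqrt{c_0}\,\delta$ and $C\delta$. So the upper bound follows from
theorem~\ref{thm:local} and proposition~\ref{prop:env}.

For the lower bound take $w=0$ first. If $|E_\lambda|<|Z_\lambda|/2$, then
$|X_\lambda|>|Z_\lambda|/2$, and (\ref{opt}) gives
$|(\At E)_\lambda|\ge b(Z_\lambda)/2$. Hence
$b(Z)\le2|E|+2|\At E|\le CE^*$. By proposition~\ref{prop:env},
$\tn{\tau b(Z)}\le C\operatorname{err}(\delta)$.

For general $w$ we claim that
\[
  n(W/4)\le b(Z)+|E|+|\At E| .
\]
This is clear where $|W|\le2|\At E|$. At the other indices $|W|\le2|S|$. If
$p=1$, then $|S|\le1$ by optimality, so $n(W/4)=0$ there. If $p>1$, then
$n(W/4)\le n(S)=b(X)\le b(Z)+|E|$, since $b$ is subadditive. This proves the
claim. Proposition~\ref{prop:env} now gives
$\mathcal N(\sqrt{c_0}\,\delta/4)\le C\operatorname{err}(\delta)$.
\end{proof}

\begin{remark}
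Apart from the constants, both bounds depend on $F$ only through $a$. They
hold in particular for $A=I$, where $\uad$ is given by shrinkage. So for each
single $u^\dagger$, H\"older rates in admissible norms, their converses and
their saturation are those of the diagonal problem. Since
$\tau b(Z)\le|z|$, we also get
$\norm{u^{\alpha,0}}_{\besov}\le C\norm{u^\dagger}_{\besov}$ uniformly in
$\alpha$.
\end{remark}

In \cite{LT} and its successors, $F$ is described by mapping properties in the
Besov scale. The following construction shows that these cannot give
theorem~\ref{thm:equiv}. It also shows that the envelope has to be one-sided.

\begin{counterexample}\label{counter}
We work on $\T$ with $p=1$, constant thresholds $\tau$ and exact data. Take a
complete binary tree with $2^k$ leaves and add a root whose only child is the
former top vertex. On the vertex set $V$ define
\[
  (Uy)_{\rm root}=y_{\rm root},\qquad
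  (Uy)_i=4y_i-3y_{\operatorname{parent}(i)}\quad(i\ne\text{root}).
\]
If $\chi$ is the indicator of the leaves, then $U1=1$, $U^T1=6\chi-2$ and
$U\chi=4\chi$. On $\R^V\times\R^V$ let $Q(y,y')=(y,Uy+y')$ and $A=Q^TQ$. For
\[
  z=\tau(6\chi,-24\chi),\qquad x=\tau(1,0)
\]
we find $Az=\tau(6\chi,0)$ and $Ax=\tau(6\chi-1,1)$. Hence
$A(z-x)=\tau(1,-1)$ is a subgradient of $\tau\norm{\cdot}_{\ell^1}$ at $x$,
and $x$ is the minimizer. The solution lives on the leaves, yet the error at
the root is $\tau$.

We assign two wavelets to each vertex, extend $Q$ by the identity and set
$Fu=\sum_\lambda(Qy)_\lambda\psi_\lambda$ with
$y_\lambda=2^{-a|\lambda|}u_\lambda$.
\begin{enumerate}[i)]
\item Identify the root with $[0,1)$ and the other vertices with dyadic
  subintervals of $[0,\frac12)$. Assign to each interval the wavelets of its
  two halves. Then assumption~\ref{ass} holds for every $N$, uniformly in $k$.
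  Letting $k\to\infty$, we see that (\ref{main}) becomes false, for every
  $m>0$, if $D$ is replaced by $\rho$ in the envelope.
\item Let $a,s>0$ and take an integer $M$ with $aM>s+\frac12$. Assign wavelets
  of level $k+1+Mi$ to the vertices $i$ generations above the leaves. Do this
  for infinitely many $k$ with disjoint ranges of levels. The matrices
  $Q^{\pm1}$ have bounded entries, at most four of them nonzero in each row and
  column, and they shift levels by at most $M$. So $F$ and $F^*$ are
  isomorphisms $B^\sigma_{r,q}\to B^{\sigma+a}_{r,q}$ for all $\sigma,r,q$.
  Now take $z$ on the $k$-th tree and $\tau=2^{-(k+1)(s+a+1/2)}$. Then
  $\norm{u^\dagger}_{B^s_{\infty,\infty}}=24$, and shrinkage has the $L_2$
  error $2^{-(k+1)s}\to0$. In contrast,
  \[
    \norm{u^{\alpha,0}-u^\dagger}_{L_2}\ge2^{(k+1)(aM-s-1/2)}\to\infty .
  \]
\end{enumerate}
\end{counterexample}

\section{White Noise and Adaptive Convergence Rates}\label{sec:white}

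Now let $p=1$ and let $v^\delta-v$ be $\delta$ times Gaussian white noise,
$0<\delta\le\frac12$. As usual the term $\norm{v^\delta}^2$ is dropped from
(\ref{tik}), so that we minimize (\ref{J}). We have $w=\delta\zeta$ with
centered Gaussian variables $\zeta_\lambda$ of variance at most
$\varsigma^2=\sup_\lambda A_{\lambda\lambda}$.

Let $\lambda_0$ belong to the unit cube and put
$\Gamma_\lambda=(1+\log\rho(\lambda,\lambda_0))^{1/2}$. We choose
\begin{equation}\label{universal}
  \omega_\lambda=2^{-a|\lambda|}\Gamma_\lambda,\qquad\alpha=2t\delta,
  \qquad\text{with a fixed }t>\sqrt{8d}\,\varsigma .
\end{equation}
On $\T^d$ we have $\Gamma_\lambda\asymp(1+|\lambda|)^{1/2}$, so the penalty is
the norm of $B^{d/2-a}_{1,1}$ with a logarithmic weight. The thresholds are
$\tau=t\delta\Gamma$. They satisfy (\ref{thr}) with $\gamma=C_\tau=1$, because
$\Gamma_\lambda^2\le\Gamma_\mu^2(1+\log\rho(\lambda,\mu))$. We keep $\gamma=1$
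in this section. Nothing in (\ref{universal}) depends on $u^\dagger$ or on the
norm of the error.

\begin{theorem}\label{thm:oracle}
With the choice (\ref{universal}) the following holds almost surely. For all
$u^\dagger\in H^{-a}$ and all $\delta$, the minimizer $\uad$ exists, is unique
and is a finite wavelet sum. For every admissible $\besov$,
\[
  c\,\tn{\min\{|z|,\tau\}}-C\delta R_\besov
  \le\norm{\uad-u^\dagger}_\besov
  \le C\,\tn{\min\{|z|,\tau\}}+C\delta R_\besov .
\]
The constants $c,C>0$ and the finite random variable $R_\besov$ do not depend
on $u^\dagger$ or $\delta$. If $r,q\ge1$ and $t^2>16(d+\kappa)\varsigma^2$,
then $\mathbb ER_\besov<\infty$.
\end{theorem}

\begin{proof}
The sequence $W=\zeta/(t\Gamma)$ does not depend on $\delta$, and
\[
  \mathbb P(|W_\lambda|>\tfrac12)\le2\rho(\lambda,\lambda_0)^{-t^2/(8\varsigma^2)} .
\]
By (\ref{sums}) and the Borel--Cantelli lemma, almost surely
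$|W_\lambda|\le\frac12$ for all but finitely many $\lambda$. Then all but
finitely many summands in (\ref{J}) are nonnegative. Hence $J$ is strictly
convex, coercive and lower semicontinuous on $\ell^2$. Its minimizer has
finite support by (\ref{opt}), since $\At E\in\ell^2$.

Put $R_\besov=\tn{\zeta\mathbf 1_{|W|>1/2}}$, so that
$\tn{\tau n(W)}=\delta R_\besov$. The upper bound follows from
theorem~\ref{thm:local} and proposition~\ref{prop:env}. At each index either
$X_\lambda=0$, or $|W_\lambda|>\frac12$, or $|(\At E)_\lambda|\ge\frac12$.
Thus $b(Z)\le|E|+2n(W)+2|\At E|$, and the lower bound follows from (\ref{CA})
and proposition~\ref{prop:env}. Finally, for $r,q\ge1$ the Cauchy--Schwarz
inequality gives
$\mathbb ER_\besov\le C\sum_\lambda\rho(\lambda,\lambda_0)^{\kappa-t^2/(16\varsigma^2)}$.
\end{proof}

We turn to the source condition $u^\dagger\in\besov_S=B^s_{\pi,\infty}$,
$0<\pi\le\infty$. Put
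\[
  \bar s=s+a+\tfrac d2,\qquad\bar\sigma=\sigma+a+\tfrac d2,\qquad
  s'=s-\sigma-d\big(\tfrac1\pi-\tfrac1r\big)_+,\qquad
  \varepsilon=\delta\sqrt{\log(1/\delta)} .
\]
In this section $\theta=\pi/r$ if $\pi<r$, and $\theta=1$ otherwise.

\begin{theorem}\label{thm:rates}
Let $\besov$ be admissible with $r,q\ge1$, and let $s'>0$. Let
$u^\dagger\in H^{-a}$ with $\norm{u^\dagger}_{\besov_S}\le1$. On $\R^d$ assume
that $u^\dagger$ is supported in $[0,1]^d$.
\begin{enumerate}[i)]
\item With the choice (\ref{universal}), almost surely,
\[
  \norm{\uad-u^\dagger}_\besov\le C\delta R_\besov+C\begin{cases}
   \varepsilon^{(s-\sigma)/\bar s},&\bar\sigma<\theta\bar s,\\
   \varepsilon^{(s-\sigma)/\bar s}\,(\log\frac1\delta)^{1/q},&\bar\sigma=\theta\bar s,\\
   \varepsilon^{s'/(\bar s-d/\pi)},&\bar\sigma>\theta\bar s .
  \end{cases}
\]
\item On $\T^d$ let $r<\infty$ and $\bar\sigma<\theta\bar s$. Take
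$\gamma_0\in(0,1]$ with $\gamma_0(1-\theta)<\theta\bar s-\bar\sigma$. Then the
penalty space $\besov_R=B^{\gamma_0+d/2-a}_{1,1}$ and the rule
$\alpha=2\delta^{1+\gamma_0/\bar s}$ give
\[
  \mathbb E\norm{\uad-u^\dagger}_\besov\le C\delta^{(s-\sigma)/\bar s}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:lower}
The rate in ii) is the minimax rate. So is the rate in i) if
$\bar\sigma>\theta\bar s$ or $r=\infty$, in particular for the error in
$L_\infty$. In the other cases i) is within a logarithmic factor of it, as is
universal thresholding in the direct model.

The lower bounds are the classical ones \cite{DJKP,Donoho}. Indeed, the
Kullback--Leibler divergence between the data for $z$ and $z'$ is at most
$C\norm{z-z'}_{\ell^2}^2/\delta^2$. Fano's lemma \cite[chapter~2]{Tsybakov},
applied to well separated sign patterns $\pm c\delta$ on the level with
$2^{-j\bar s}\asymp\delta$, gives the bound $\delta^{(s-\sigma)/\bar s}$.
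For $\pi\le r$, single coefficients of size $c\varepsilon$ on the level with
$2^{-j(\bar s-d/\pi)}\asymp\varepsilon$ give
$\varepsilon^{s'/(\bar s-d/\pi)}$.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:rates}]
Let $e_j=2^{j\kappa}\norm{(\min\{|z_\lambda|,\tau_\lambda\})_{|\lambda|=j}}_{\ell^r}$.
On level $j$ at most $C\max\{1,2^{jd}\}$ entries of $z$ are nonzero. Let
$\bar\tau_j$ be an upper bound for their thresholds. For $j\ge0$ the
$\ell^\pi$ norm of these entries is at most $2^{-j(\bar s-d/\pi)}$, so
H\"older's inequality gives
\begin{equation}\label{levels}
  e_j\le C\min\big\{\bar\tau_j2^{j\bar\sigma},\
   \bar\tau_j^{\,1-\theta}2^{j(\bar\sigma-\theta\bar s)},\ 2^{-js'}\big\}.
\end{equation}

i) By theorem~\ref{thm:oracle} we have to estimate $\norm{(e_j)}_{\ell^q}$,
and we may take $\bar\tau_j=C\delta(1+|j|)^{1/2}$. Since $\kappa>0$, the
negative levels contribute at most $C\delta$. By the third bound in
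(\ref{levels}), so do the levels $j>\log_2(1/\delta)/s'$. On the remaining
levels $\bar\tau_j\le C\varepsilon$.

If $\bar\sigma<\theta\bar s$, we use the first bound while
$2^{j\bar s}\le1/\varepsilon$ and the second afterwards. If
$\bar\sigma>\theta\bar s$, then $\pi<r$, and we use the second bound while
$2^{j(\bar s-d/\pi)}\le1/\varepsilon$ and the third afterwards. In both cases
we get two geometric series whose largest terms are of the asserted order. If
$\bar\sigma=\theta\bar s$, each of the $O(\log\frac1\delta)$ levels
contributes at most
$C\varepsilon^{1-\theta}=C\varepsilon^{(s-\sigma)/\bar s}$.

ii) Define $j_0\in\R$ by $2^{-j_0\bar s}=\delta$. The thresholds are
$\bar\tau_j=\delta2^{\gamma_0(j-j_0)}$. As before, almost surely only finitely
many $|W_\lambda|$ exceed $\frac12$, the minimizer exists, and
theorem~\ref{thm:local} applies. The first two bounds in (\ref{levels}), used
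for $j\le j_0$ and $j>j_0$ respectively, give
$\sum_je_j\le C\delta2^{j_0\bar\sigma}$. By Jensen's inequality and the
Gaussian tail bound,
\[
  \mathbb E\tn{\tau n(W)}\le C\delta\sum_{j\ge0}2^{j\bar\sigma}
   \exp\big(-c\,4^{\gamma_0(j-j_0)}\big)\le C\delta2^{j_0\bar\sigma}.
\]
Since $\delta2^{j_0\bar\sigma}=\delta^{(s-\sigma)/\bar s}$,
proposition~\ref{prop:env} completes the proof.
\end{proof}

The next result uses the local form of (\ref{main}). Its rate is the adaptive
pointwise rate. Already in the direct model the logarithm cannot be avoided
when $s$ is unknown \cite{Lepski}.

\begin{theorem}\label{thm:point}
Let $s>0$ and $m\ge\bar s+1$, and let the wavelets annihilate polynomials of
degree at most $s$. Let $\xi_0\in[0,1]^d$ and $0<r_0\le\frac14$. Suppose that
on the ball $|\xi-\xi_0|<r_0$ the solution $u^\dagger\in H^{-a}$ is a function
with
\[
  |u^\dagger(\xi)-P(\xi)|\le|\xi-\xi_0|^s
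\]
for such a polynomial $P$. Then, with the choice (\ref{universal}), almost
surely
\[
  |\uad(\xi_0)-u^\dagger(\xi_0)|
  \le C\varepsilon^{s/(s+a+d/2)}+C\delta R_{B^0_{\infty,1}} .
\]
The constant $C$ does not depend on $u^\dagger$, in particular not on its
size or smoothness outside the ball.
\end{theorem}

\begin{proof}
The wavelet series of $u^\dagger$ converges to $u^\dagger(\xi_0)$ at the point
of continuity $\xi_0$. By (\ref{main}) the error there is at most
\[
  C\sum_{\lambda:\,\psi_\lambda(\xi_0)\ne0}
   h_\lambda^{-a-d/2}\,\tau_\lambda\big(b(Z)^*_\lambda+n(W)^*_\lambda\big).
\]
The sum has a bounded number of terms on each level. By
proposition~\ref{prop:env} its second part is at most
$C\delta R_{B^0_{\infty,1}}$. Let $\lambda$ occur in the sum and let
$j=|\lambda|$. Since $b\le1$, we have
$\tau_\lambda b(Z)^*_\lambda\le\tau_\lambda\le C\delta(1+|j|)^{1/2}$. We claim
that also $\tau_\lambda b(Z)^*_\lambda\le Ch_\lambda^{\bar s}$ for $j\ge0$.

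Write $D=D(\lambda,\mu)$. The support of $\psi_\mu$ lies within distance
$Ch_\lambda D$ of $\xi_0$. If $Ch_\lambda D<r_0$, the vanishing moments give
$|z_\mu|\le Ch_\mu^{a+d/2}(h_\lambda D)^s$. By (\ref{thr}),
\[
  \tau_\lambda b(Z_\mu)D^{-m}
  \le\big(1+(|\mu|-|\lambda|)_+\big)|z_\mu|D^{1-m}
  \le C(h_\lambda D)^{\bar s}D^{1-m}\le Ch_\lambda^{\bar s}.
\]
Otherwise
$\tau_\lambda b(Z_\mu)D^{-m}\le C\tau_\lambda h_\lambda^m\le Ch_\lambda^{m-1}$.
This proves the claim. We use the first bound while
$2^{j\bar s}\le1/\varepsilon$ and the second afterwards. The resulting sum is
at most $C\varepsilon^{s/\bar s}$.
\end{proof}

\section{Examples}\label{sec:examples}

We verify assumption~\ref{ass} for two classes of operators. In both, any
prescribed $N$ is reached by wavelets of sufficiently high order. Hence every
Besov space with $\kappa>0$ can be made admissible. The estimates are standard
in wavelet matrix compression \cite{Cohen}.

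\begin{example}[Elliptic normal operators on the torus]\label{ex:torus}
Let $F^*F$ be an injective elliptic pseudodifferential operator of order $-2a$
on $\T^d$. This covers solution operators of uniquely solvable elliptic
equations with smooth coefficients. It also covers convolutions whose Fourier
multiplier is an elliptic symbol of order $-a$ without zeros.

The operator $F^*F:H^{-a}\to H^a$ is a nonnegative isomorphism, so $A$ is
coercive. Its inverse is pseudodifferential of order $2a$ \cite{Shubin}. Thus
$A$ and $A^{-1}$ both have entries
$(h_\lambda h_\mu)^k\ip{P\psi_\lambda}{\psi_\mu}$, where $P$ is symmetric of
order $2k$ and $k=\mp a$.

Let $h_\mu\le h_\lambda$, and let the wavelets be of class $C^M$ with $M$
vanishing moments, $M>N+a$. If $|c_\lambda-c_\mu|\le Ch_\lambda$, the entry is
bounded by
\[
  C(h_\lambda h_\mu)^k\norm{\psi_\lambda}_{H^{k+N}}\norm{\psi_\mu}_{H^{k-N}}
  \le C(h_\mu/h_\lambda)^N\le C\rho(\lambda,\mu)^{-N}.
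\]
Otherwise the supports have distance $\Delta\asymp|c_\lambda-c_\mu|$. There the
derivatives of order $2M$ of the kernel of $P$ are bounded by
$C\Delta^{-d-2k-2M}$. Taylor expansion in both variables bounds the entry by
\[
  C(h_\lambda h_\mu/\Delta^2)^{M+d/2+k}\le C\rho(\lambda,\mu)^{-N}.
\]
\end{example}

\begin{example}[Tomography]
For the Radon transform and the X-ray transform on $\R^d$, $d\ge2$, we have
$F^*F=c(-\Delta)^{-a}$ with $a=\frac{d-1}2$ and $a=\frac12$, respectively
\cite{Natterer86}. The operators $(-\Delta)^{\mp a}$ are isomorphisms in the
homogeneous Sobolev scale, and their kernels are smooth and homogeneous away
from the origin. So the estimates of example~\ref{ex:torus} apply.

For the planar Radon transform, least squares with the penalty
(\ref{universal}) therefore has an $L_\infty$ error of order
\[
  \big(\delta\sqrt{\log(1/\delta)}\big)^{s/(s+3/2)}
\]
if $u^\dagger\in B^s_{\infty,\infty}$ is supported in the unit square. This is
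the minimax rate, and $s$ need not be known. The same rate holds at each point
where $u^\dagger$ has smoothness $s$, even if there are inclusions of
arbitrarily high contrast elsewhere.
\end{example}

\section{Conclusion}

For elliptic problems, Tikhonov regularization with a Besov penalty of
integrability $p<2$ is a local method, although it is defined by a global
minimization. For $1\le p<2$ its error is that of wavelet shrinkage in every
admissible Besov norm, which answers the question of \cite{LT} on Besov error
norms for this class of operators. In white noise, $\ell^1$ penalized least
squares has the simultaneous and pointwise adaptivity of thresholding. The
inverse of $F^*F$ is used in the proof, but not by the method.

We have not tried to optimize (\ref{N}), which asks for wavelets of high
order. The proof uses $p<2$ in an essential way. Domains with boundary, where
the inverse matrix need not decay fast, as well as nonlinear operators and
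non-quadratic discrepancy terms, are not covered and remain to be studied.

\begin{thebibliography}{99}
\bibitem{AW} S.~Agapiou and S.~Wang. Laplace priors and spatial inhomogeneity in Bayesian inverse problems. arXiv:2112.05679.
\bibitem{Agmon} S.~Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.
\bibitem{AM} M.~del \'Alamo and A.~Munk. Total variation multiscale estimators for linear inverse problems. arXiv:1905.08515.
\bibitem{Cohen} A.~Cohen. \emph{Numerical Analysis of Wavelet Methods}. Elsevier, 2003.
\bibitem{DDD} I.~Daubechies, M.~Defrise and C.~De~Mol. An iterative thresholding algorithm for linear inverse problems with a sparsity constraint. \emph{Comm. Pure Appl. Math.} 57:1413--1457, 2004.
\bibitem{Donoho} D.~L. Donoho. Nonlinear solution of linear inverse problems by wavelet--vaguelette decomposition. \emph{Appl. Comput. Harmon. Anal.} 2:101--126, 1995.
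\bibitem{DJKP} D.~L. Donoho, I.~M. Johnstone, G.~Kerkyacharian and D.~Picard. Wavelet shrinkage: asymptopia? \emph{J. Roy. Statist. Soc. Ser. B} 57:301--369, 1995.
\bibitem{FJ} M.~Frazier and B.~Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.} 93:34--170, 1990.
\bibitem{Giaquinta} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
\bibitem{HM} T.~Hohage and P.~Miller. Optimal convergence rates for sparsity promoting wavelet-regularization in Besov spaces. arXiv:1810.06316.
\bibitem{Jaffard} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7:461--476, 1990.
\bibitem{Lepski} O.~V. Lepski\u{\i}. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35:454--466, 1990.
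\bibitem{LT} D.~A. Lorenz and D.~Trede. Optimal convergence rates for Tikhonov regularization in Besov scales. arXiv:0806.0951.
\bibitem{Loubes} J.-M. Loubes. $\ell^1$ penalty for ill-posed inverse problems. arXiv:0709.2606.
\bibitem{Lounici} K.~Lounici. Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. \emph{Electron. J. Stat.} 2:90--102, 2008.
\bibitem{Miller} P.~Miller. Variational regularization theory based on image space approximation rates. arXiv:2009.00490.
\bibitem{MH21} P.~Miller and T.~Hohage. Maximal spaces for approximation rates in $\ell^1$-regularization. arXiv:2005.14674.
\bibitem{MH22} P.~Miller and T.~Hohage. Convergence rates for oversmoothing Banach space regularization. arXiv:2203.02339.
\bibitem{Natterer84} F.~Natterer. Error bounds for Tikhonov regularization in Hilbert scales. \emph{Applicable Anal.} 18:29--37, 1984.
\bibitem{Natterer86} F.~Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner, 1986.
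\bibitem{Pensky} M.~Pensky. Solution of linear ill-posed problems using overcomplete dictionaries. arXiv:1408.3386.
\bibitem{SAZ} S.~Shin, M.~Anitescu and V.~M. Zavala. Exponential decay of sensitivity in graph-structured nonlinear programs. arXiv:2101.03067.
\bibitem{Shubin} M.~A. Shubin. \emph{Pseudodifferential Operators and Spectral Theory}. Springer, second edition, 2001.
\bibitem{Tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WSH} F.~Weidling, B.~Sprung and T.~Hohage. Optimal convergence rates for Tikhonov regularization in Besov spaces. arXiv:1803.11019.
\end{thebibliography}

\end{document}
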